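# Identification in Independent Mechanism Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Independent mechanism analysis is the nonlinear version of ICA in which $Y=f(\varepsilon)$, the components of $\varepsilon$ are independent, and the Jacobian of $f$ has orthogonal columns. Special models in this class are not identified, and whether typical ones are was left open by Gresele et al. (2021) and Buchholz et al. (2022). We show that the answer is yes whenever there are at least three sources. The model is identified if $f$ satisfies an explicit coupling condition and at most one source is exceptional, meaning that its score solves an algebraic differential equation determined by $f$. Almost every source is non-exceptional, and the coupling condition is necessary for the local form of the result. The proof turns orthogonality into zero restrictions on higher order derivative tensors.

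*Keywords:* nonlinear independent component analysis, identifiability, orthogonal coordinates, tensors.

## 1. Introduction

Consider the nonlinear system
$$Y=f(\varepsilon),\tag{1}$$
where $Y\in\mathbb R^D$ is observed and the hidden vector $\varepsilon\in\mathbb R^d$ has independent components, called sources. Source $i$ has a smooth positive density $q_i$ on an open interval $I_i$, bounded or not. The map $f$ is a smooth embedding of the box $B=I_1\times\dots\times I_d$ into $\mathbb R^D$. Throughout, smooth means $C^\infty$. If $f$ is known to be linear, the sources can be recovered as soon as at most one is Gaussian (Comon, 1994). If $f$ is unrestricted, they cannot be recovered (Hyvärinen and Pajunen, 1999).

Independent mechanism analysis (IMA), proposed by Gresele et al. (2021), lies between these cases. It requires
$$\langle\partial_if,\partial_jf\rangle=0\qquad\text{for all }i\ne j,\tag{2}$$
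and leaves the lengths $h_i=\|\partial_if\|$ free. The class is infinite dimensional, it uses no auxiliary variables or time structure, and it is implicitly favoured by variational autoencoders (Reizinger et al., 2022). We call a pair $(f,q)$ satisfying (1) and (2) a *model*. It is *identified* if, for every model $(\tilde f,\tilde q)$ with the same image and the same law of $Y$, the map $\tilde f^{-1}\circ f$ only permutes the coordinates and transforms each separately. Our question is: Which models are identified, and is a typical model among them?

We take our approach from Mesters and Zwiernik (2024). In the linear model they replace independence by zero restrictions on one higher order tensor, and then find the orthogonal matrices that preserve these restrictions. We observe that (2) creates a restriction of the same kind. Up to lower order terms, the derivative tensors of the log-density of $Y$ vanish at all entries with three distinct indices. The sources, in turn, contribute diagonal tensors. Comparing the two patterns gives three results.

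First, for every $f$, the sources are locally determined up to mixing within disjoint pairs, provided at most one of them is *exceptional* (Theorem 5.3). A source is exceptional if its score solves an algebraic differential equation of bounded order with coefficients built from $h_1,\dots,h_d$. These sources play the role that Gaussians play in linear ICA.

Second, a pair $\{i,j\}$ can be mixed only where $h_i/h_j$ depends on the coordinates $i$ and $j$ alone. If this happens nowhere, the model is identified (Theorem 5.6). If it happens on an open set, the pair can be mixed locally whatever the sources are (Proposition 5.7). Neither statement restricts $D$ or the shape of the box.

Third, the conditions are generic. For any $f$, almost every source is non-exceptional (Proposition 6.1). For $D=d\ge3$ and any fixed source law on the cube, a residual set of mixing maps gives identified models (Theorem 6.3).

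The closest earlier work is Buchholz et al. (2022). They prove identification within the smaller class of conformal maps. For the full class (2) they give non-identified examples, and they rule out smooth one-parameter deformations that leave $f$ unchanged near the boundary. Gresele et al. (2021), and Ghosh et al. (2023) for $D>d$, exclude particular constructions of spurious solutions. Our results exclude every smooth competitor, whether or not it is close to $f$. We are not aware of an earlier theorem that does so for generic models.

Other routes to identification use auxiliary variables (Khemakhem et al., 2020), post-nonlinear mixing (Taleb and Jutten, 1999), local isometry (Horan et al., 2021) or sparse Jacobians (Zheng et al., 2022); see Hyvärinen et al. (2023) for a survey. The zero restriction approach has been developed further for linear models by Ribot et al. (2025). Several of our tools are classical. The linearization of (2) appears in DeTurck and Yang (1984) and Buchholz et al. (2022). Linearizing with Kähler differentials is due to Johnson (1969). The filtration argument in Proposition 5.2 adapts the standard proof that the characteristic variety of a module contains those of its submodules (Hotta et al., 2008, Appendix D).

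Section 2 gives examples and Section 3 fixes notation. Section 4 derives the zero restrictions, Section 5 proves the identification results, and Section 6 shows that their conditions are generic. One lemma is proved in the appendix.

## 2. Examples of orthogonal mixing models

### 2.1. Linear and conformal models

Linear isometries satisfy (2), and so do all conformal maps. In these examples $h_1=\dots=h_d$. If $f$ is the identity and $\varepsilon$ is standard Gaussian, every rotation of $\varepsilon$ is an equally valid vector of sources. Some condition on $q$ is therefore to be expected.

### 2.2. Polar models

Let $d=3$ and let $f$ be given by polar coordinates $(r,\theta,\varphi)$, so that $h=(1,r,r\sin\theta)$. If the law of $Y$ is spherical, these coordinates are independent for every choice of the polar axis. This is the example of Buchholz et al. (2022). Note that $h_3/h_2$ does not depend on $r$.

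### 2.3. Confocal models

Let $I_k=(k,k+1)$ for $k<d$ and $I_d=(d,\infty)$. Jacobi's ellipsoidal coordinates
$$f_i(s)=\left(\frac{\prod_k(s_k-i)}{\prod_{l\ne i}(l-i)}\right)^{1/2}\tag{3}$$
map $B$ onto the positive orthant. They satisfy (2), with
$$h_i^2=\frac{\prod_{k\ne i}(s_i-s_k)}{4\prod_l(s_i-l)}.$$
Here $h_i/h_j$ depends on every coordinate. Indeed, for distinct $i,j,k$,
$$\partial_k\log\frac{h_i}{h_j}=\frac12\left(\frac1{s_j-s_k}-\frac1{s_i-s_k}\right)\ne0.\tag{4}$$
We return to these examples in Section 5.

## 3. Basic tensor and differential notation

A symmetric tensor $T$ of order $r$ on $\mathbb R^d$ corresponds to the form $p_T(x)=\sum T_{i_1\cdots i_r}x_{i_1}\cdots x_{i_r}$. A matrix $Q$ acts on it by $p_{Q\bullet T}(x)=p_T(Q^\top x)$. The tensor is *diagonal* if $p_T=\sum_iT_{i\cdots i}x_i^r$. We write $\mathrm{SP}(d)$ for the signed permutation matrices, $J_v=(\partial_jv_a)$ for the Jacobian of a map $v$, and $\psi_i=q_i'/q_i$ for the score of source $i$.

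A *differential field* is a field $K$ of characteristic zero with commuting derivations $\partial_1,\dots,\partial_d$. Let $\mathcal D$ be the ring of operators $\sum_\alpha t_\alpha\partial^\alpha$ with $t_\alpha\in K$, and let $\mathcal D_k$ consist of those of order at most $k$. The associated graded ring is the polynomial ring $K[\xi_1,\dots,\xi_d]$.

Let $K_0\subset K$ be a subfield stable under the derivations. Denote by $\delta:K\to\Omega_{K/K_0}$ the universal derivation that vanishes on $K_0$. One can think of $\delta y$ as a first order variation of $y$ with $K_0$ held fixed. We use two standard facts, found in Eisenbud (1995, Theorem 16.14) and Johnson (1969) respectively.

**Proposition 3.1.**

(a) Elements of $K$ are algebraically independent over $K_0$ if and only if their images under $\delta$ are linearly independent over $K$.

(b) The $K$-vector space $\Omega_{K/K_0}$ is a left $\mathcal D$-module in which $\partial_j\,\delta y=\delta\,\partial_jy$ for all $y\in K$.

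## 4. Orthogonality as a zero constraint

### 4.1. Local representations

We compare a model with its competitors in the coordinates $s\in B$.

**Definition 4.1.** Let $U\subset B$ be open and let $v$ be a diffeomorphism from $U$ onto an open subset of $\mathbb R^d$ such that
$$\sum_jh_j^{-2}\,\partial_jv_a\,\partial_jv_b=0\qquad\text{for all }a\ne b.\tag{5}$$
Define $\tilde\ell$ on $v(U)$ by
$$\tilde\ell\circ v+\log|\det J_v|=\sum_j\log q_j(s_j).\tag{6}$$
We call $v$ a *local representation* if the Hessian of $\tilde\ell$ is diagonal. We call it a *weak local representation* if $\partial_a\partial_b\partial_c\tilde\ell=0$ for all distinct $a,b,c$.

Every local representation is also a weak one. Put $n_a=\sum_jh_j^{-2}(\partial_jv_a)^2$. By (5), the matrix $Q(s)$ with entries
$$Q_{ai}=\frac{\partial_iv_a}{h_i\sqrt{n_a}}$$
is orthogonal, and it has the same zero pattern as $J_v$. We call $v$ *trivial* if $Q(s)\in\mathrm{SP}(d)$ for all $s\in U$.

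**Proposition 4.2.** If every local representation is trivial, the model is identified.

*Proof.* Let $(\tilde f,\tilde q)$ have the same image and law, and put $v=\tilde f^{-1}\circ f$. The chain rule and (2) give $\operatorname{diag}(h^2)=J_v^\top\operatorname{diag}(\tilde h^2\circ v)J_v$. Hence $J_v\operatorname{diag}(h^{-2})J_v^\top$ is diagonal, which is (5). By the change of variables formula, $\tilde\ell$ is the log-density of the competing sources, so its Hessian is diagonal. Thus $v$ is a local representation on $B$.

Since $v$ is trivial and $B$ is connected, $Q$ is a constant signed permutation. Since $B$ is convex, each $v_a$ is a function of a single coordinate. ∎

Equality of the images is only a convenience. Near a point that lies in both images, each coincides with the support of the law. So in general $\tilde f^{-1}\circ f$ is a local representation on an open set of full measure, and our results apply on that set.

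### 4.2. Zero restrictions

Let $\mathcal V^{\rm pair}$ be the space of symmetric tensors that vanish at every entry with at least three distinct indices. Equivalently, $\partial_a\partial_b\partial_cp_T=0$ for distinct $a,b,c$. The next lemma, which is the computation behind Dupin's theorem, explains how this pattern arises.

**Lemma 4.3.** Let $\eta_1,\dots,\eta_d$ belong to a commutative $\mathbb Q$-algebra, and let $X_1,\dots,X_d$ belong to a module over it. Suppose that $\eta_aX_b+\eta_bX_a=0$ for all $a\ne b$. Then $\eta_a\eta_b\eta_cX_g=0$ for all distinct $a,b,c$ and every $g$.

*Proof.* For distinct $a,b,c$,
$$\eta_b\eta_cX_a=-\eta_a\eta_bX_c=\eta_a\eta_cX_b=-\eta_b\eta_cX_a,$$
so $\eta_b\eta_cX_a=0$. For any $g$, two of three distinct indices differ from $g$. ∎

**Example 4.4.** Take $h_j=1$ and $v=s+X(s)$, with $X$ homogeneous of degree $r+1$. To leading order, (5) reads $\partial_aX_b+\partial_bX_a=0$, and $\log|\det J_v|$ equals $\operatorname{div}X$. By Lemma 4.3 with $\eta_a=\partial_a$, the tensor of $\operatorname{div}X$ lies in $\mathcal V^{\rm pair}$. In contrast, adding $t_is_i^r$ to each $\log q_i$ changes the log-density by a diagonal tensor.

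This leads us to ask when a rotated diagonal tensor lies in $\mathcal V^{\rm pair}$. Call an orthogonal matrix *paired* if, after permuting its rows and columns, it is block diagonal with blocks of size one or two.

**Lemma 4.5.** An orthogonal matrix is paired if $d-1$ of its columns have at most two nonzero entries each.

*Proof.* The supports of two orthogonal vectors cannot share exactly one index. The supports of the $d-1$ columns are therefore pairwise equal or disjoint. Together with the uncovered singletons, they partition $\{1,\dots,d\}$ into classes of size at most two. A class of size $k$ carries at most $k$ of these columns, so all classes but one are full. The last column is orthogonal to the full classes, and so it is supported in the remaining class. ∎

**Proposition 4.6.** Let $T$ be a diagonal tensor of order $r\ge4$ with at most one zero on the diagonal, and let $Q$ be orthogonal. Then $Q\bullet T\in\mathcal V^{\rm pair}$ if and only if $Q$ is paired.

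*Proof.* We have
$$\partial_a\partial_b\partial_c\,p_{Q\bullet T}(x)=r(r-1)(r-2)\sum_iT_{i\cdots i}\,Q_{ai}Q_{bi}Q_{ci}\,(Q^\top x)_i^{r-3}.$$
The powers $(Q^\top x)_i^{r-3}$ are linearly independent. Hence $Q\bullet T\in\mathcal V^{\rm pair}$ exactly when every column $i$ with $T_{i\cdots i}\ne0$ has at most two nonzero entries. Now apply Lemma 4.5. ∎

This is the counterpart of the diagonal tensor theorem of Mesters and Zwiernik (2024). It does not yet apply to model (1), because there the restriction holds only up to lower order terms that involve the unknown competitor. The next section removes these terms.

## 5. Identification up to Permutation and Reparametrization

Let $d\ge3$ unless stated otherwise.

### 5.1. Identification up to pairs

Let $\mathcal A_f$ be the $\mathbb Q$-algebra of functions on $B$ generated by $h_1,\dots,h_d$ and all their partial derivatives. It is countable.

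**Definition 5.1.** Source $i$ is *exceptional of order $N$* if there are a nonempty open set $U\subset B$ and a polynomial $R$ with coefficients in $\mathcal A_f$ such that
$$R\big(\psi_i,\psi_i',\dots,\psi_i^{(N)}\big)=0\quad\text{on }U,$$
and some coefficient of $R$ has no zero in $U$.

The following algebraic statement is the main step. Its proof shows that the zero restriction saves one derivative each time it is used, while the derivatives of a non-exceptional source allow no such saving.

**Proposition 5.2.** There is an integer $N=N(d)\ge2$ with the following property. Let $K_0\subset K$ be differential fields. Let $w_1,\dots,w_d\in K_0$ be nonzero, let $\gamma\in K_0$, and let $v_1,\dots,v_d,\lambda\in K$. Put
$$Z_a=\sum_jw_j(\partial_jv_a)\,\partial_j,\qquad n_a=Z_av_a,\qquad \Delta=\det(\partial_jv_a).$$
Suppose that $\Delta$ and all $n_a$ are nonzero, write $W_a=n_a^{-1}Z_a$, and assume, for some index $i$:

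(i) $Z_av_b=0$ for $a\ne b$;

(ii) $W_aW_bW_c\lambda=0$ for distinct $a,b,c$;

(iii) $\psi:=\partial_i\lambda+\partial_i\Delta/\Delta-\gamma$ satisfies $\partial_j\psi=0$ for all $j\ne i$;

(iv) $\partial_iv_a\ne0$ for at least three values of $a$.

Then $\psi,\partial_i\psi,\dots,\partial_i^N\psi$ are algebraically dependent over $K_0$.

*Proof. Step 1: the zero restriction.* Let $\Omega_k\subset\Omega_{K/K_0}$ be the $K$-span of the elements
$$\partial^\alpha\delta v_a\quad(|\alpha|\le k)\qquad\text{and}\qquad\partial^\alpha\delta\lambda\quad(|\alpha|\le k-1).$$
Then $\Omega_{-1}=0$ and $\mathcal D_l\Omega_k\subset\Omega_{k+l}$. The graded module $G=\bigoplus_k\Omega_k/\Omega_{k-1}$ is generated over $K[\xi]$ by the classes $X_a$ of $\delta v_a$, in degree zero, and the class $\Lambda$ of $\delta\lambda$, in degree one. Let $\eta_a=\sum_jw_j(\partial_jv_a)\xi_j$ be the symbol of $Z_a$.

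Apply $\delta$ to (i). Since $\delta w_j=0$, we get $Z_a\delta v_b+Z_b\delta v_a=0$, and so $\eta_aX_b+\eta_bX_a=0$. By Lemma 4.3, the product $\eta_a\eta_b\eta_c$ annihilates every $X_g$ when $a,b,c$ are distinct.

Next apply $\delta$ to (ii). The coefficients of the operator $W_aW_bW_c$ are rational functions, over $K_0$, of derivatives of $v$ of order at most three. Hence $W_aW_bW_c\,\delta\lambda\in\Omega_3$. This says that $\eta_a\eta_b\eta_c\Lambda=0$ in $\Omega_4/\Omega_3$.

Thus $\eta_a\eta_b\eta_c$ annihilates $G$. Choose $a,b,c$ as in (iv) and put $L=Z_aZ_bZ_c$. Although $L$ has order three, we have shown that
$$L\,\Omega_k\subset\Omega_{k+2}\qquad\text{for all }k.\tag{7}$$

*Step 2: the diagonal part.* Suppose, for a contradiction, that all the $\partial_i^k\psi$, $k\ge0$, are algebraically independent over $K_0$. Let $\omega=\delta\psi$ and $M=\mathcal D\omega$. The definition of $\psi$ gives $\omega\in\Omega_2$, and (iii) gives $\partial_j\omega=0$ for $j\ne i$. By Proposition 3.1, the elements $\partial_i^k\omega$ form a $K$-basis of $M$. Define the *degree* of a nonzero element of $M$ as the largest $k$ that occurs in its expansion.

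The operator $\partial_i$ raises the degree by exactly one, and $\partial_j$ does not raise it if $j\ne i$. By (iv), the coefficient of $\partial_i$ in each of $Z_a,Z_b,Z_c$ is nonzero. So $L$ raises the degree by exactly three. Together with (7), this gives
$$L^m\omega\in M\cap\Omega_{2m+2}\qquad\text{and}\qquad\deg L^m\omega=3m\qquad\text{for all }m\ge0.\tag{8}$$

*Step 3: comparison.* The module $\bigoplus_k(M\cap\Omega_k)/(M\cap\Omega_{k-1})$ is a graded submodule of $G$. By Hilbert's basis theorem, it is generated by the classes of finitely many nonzero elements $\omega_l\in M\cap\Omega_{k_l}$. Subtracting leading terms and using induction on $k$, we obtain
$$M\cap\Omega_k=\sum_l\mathcal D_{k-k_l}\,\omega_l.$$
Every nonzero element of $M\cap\Omega_k$ therefore has degree at most $k+C$, where $C=\max_l(\deg\omega_l-k_l)$. By (8), $3m\le2m+2+C$ for all $m$, which is impossible. So $\psi,\dots,\partial_i^m\psi$ are algebraically dependent over $K_0$ for some $m$.

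*Step 4: a uniform order.* Suppose that no single $N$ works. For each $N$ choose a counterexample, labelled so that $i=1$, and take the ultraproduct along a nonprincipal ultrafilter. The hypotheses are finitely many equations and inequations, so they hold in the ultraproduct. Steps 1–3 give a nonzero polynomial relation there, of some order $m$. It induces a nonzero relation of order $m$ in infinitely many of the factors. One of these has $N\ge m$, a contradiction. ∎

From now on, *exceptional* means exceptional of order $N(d)$. Gaussian sources are exceptional, since their scores satisfy $\psi''=0$.

**Theorem 5.3.** Consider a model in which at most one source is exceptional, and let $v$ be a weak local representation on $U$. Then $Q(s)$ is paired for every $s\in U$.

*Proof.* By Lemma 4.5, it suffices to show that source $i$ is exceptional whenever column $i$ of $J_v$ has three nonzero entries at some point. These entries then remain nonzero on a nonempty open set $U_0$.

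Put $\lambda=\tilde\ell\circ v$. Let $\mathcal R$ be the $\mathbb Q$-algebra of functions on $U_0$ generated by the $h_j$, the $v_a$, $\lambda$, and all their derivatives. It is countable, and the boundary of the zero set of each of its elements is nowhere dense. By Baire's theorem, some $s^*\in U_0$ lies on none of these boundaries. Every element of $\mathcal R$ is then either nonzero at $s^*$ or identically zero near $s^*$.

Consequently, the germs at $s^*$ of the quotients $F_1/F_2$, with $F_1,F_2\in\mathcal R$ and $F_2(s^*)\ne0$, form a differential field $K$. The quotients of elements of $\mathcal A_f$ form a differential subfield $K_0$.

We apply Proposition 5.2 with $w_j=h_j^{-2}$ and $\gamma=0$. The elements $\Delta$ and $n_a$ are nonzero because $v$ is a diffeomorphism. Condition (i) is (5). It shows that $W_a$ is differentiation with respect to $v_a$, so (ii) is the definition of a weak local representation. Differentiating (6) gives $\psi=\psi_i(s_i)$, which yields (iii). Condition (iv) holds by the choice of $U_0$.

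We obtain a nonzero polynomial relation over $K_0$ among the germs of $\psi_i,\dots,\psi_i^{(N)}$. After clearing denominators, its coefficients lie in $\mathcal A_f$, and one of them is nonzero at $s^*$. Hence source $i$ is exceptional. ∎

**Remark 5.4.** Replacing each $\varepsilon_i$ by a smooth invertible function of itself, and adjusting $f$, does not affect identification. It does change which sources are exceptional. So it is enough that the condition on the sources holds in one parametrization. Theorem 6.3 uses this freedom to cover every source law.

### 5.2. Separating the pairs

It remains to decide when a block of size two can occur.

**Definition 5.5.** The map $f$ is *coupled* if there is no pair $i\ne j$ and no nonempty open subset of $B$ on which
$$\partial_k(h_i/h_j)=0\qquad\text{for all }k\notin\{i,j\}.$$

**Theorem 5.6.** Consider a model (1)–(2) with $D\ge d\ge3$. Suppose that $f$ is coupled and that at most one source is exceptional. Then every weak local representation is trivial, and the model is identified.

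*Proof.* Let $v$ be a weak local representation on $U$. The zero pattern of $J_v$ is locally constant on an open dense subset of $U$. Take a small box on which it is constant. By Theorem 5.3, $Q$ is paired there.

If $Q\notin\mathrm{SP}(d)$ on this box, then it has a block with rows $a,b$ and columns $i,j$ whose four entries are all nonzero. The functions $v_a$ and $v_b$ depend only on $(s_i,s_j)$, and (5) becomes
$$\frac{h_i^2}{h_j^2}=-\frac{\partial_iv_a\,\partial_iv_b}{\partial_jv_a\,\partial_jv_b}.$$
The right side depends only on $(s_i,s_j)$, which contradicts coupling. So $Q\in\mathrm{SP}(d)$ on a dense subset of $U$, and by continuity on all of $U$. Proposition 4.2 completes the proof. ∎

The condition on $f$ cannot be weakened in the first conclusion. This includes $d=2$, where no map is coupled.

**Proposition 5.7.** Let $d\ge2$. If $f$ is not coupled, then every model $(f,q)$ has a nontrivial local representation.

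*Proof.* After relabelling, $\kappa=h_2^2/h_1^2$ depends only on $(s_1,s_2)$ near some point $s^0$. Put $\rho=q_1(s_1)q_2(s_2)$. For an unknown function $u(s_1,s_2)$, write $u_j=\partial_ju$ and $n=\kappa u_1^2+u_2^2$, and consider
$$\partial_1\Big(\frac{\rho\kappa u_1}{n}\Big)+\partial_2\Big(\frac{\rho u_2}{n}\Big)=0.\tag{9}$$
This quasilinear equation has principal matrix
$$\frac{\rho}{n^2}\begin{pmatrix}\kappa(u_2^2-\kappa u_1^2)&-2\kappa u_1u_2\\-2\kappa u_1u_2&\kappa u_1^2-u_2^2\end{pmatrix},$$
with determinant $-\kappa\rho^2/n^2<0$. So it is strictly hyperbolic.

Prescribe $u=s_1$ and $u_2=t$ on the line $s_2=s_2^0$, where $t\ne0$ and $t^2\ne\kappa(s^0)$. The line is then noncharacteristic near $s^0$. A strictly hyperbolic quasilinear equation in two variables, with smooth coefficients and smooth noncharacteristic Cauchy data, has a smooth local solution (Courant and Hilbert, 1962, Chapter V).

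Set $v_1=u$ and $v_k=s_k$ for $k\ge3$. By (9), there is a function $v_2(s_1,s_2)$ with
$$\partial_1v_2=-\rho u_2/n,\qquad\partial_2v_2=\rho\kappa u_1/n.$$
Then (5) holds and $\det J_v=\rho$. By (6), $\tilde\ell=\sum_{k\ge3}\log q_k(v_k)$, which has a diagonal Hessian. Finally, $v$ is nontrivial because $u_1u_2\ne0$ at $s^0$. ∎

The conformal and polar maps of Section 2 are not coupled. They also show that Theorem 5.3 cannot allow two exceptional sources. Let $d=3$, let $f$ be the identity, and let the first two sources be standard Gaussian. The cylindrical coordinates $(r,\varphi,s_3)$ are then independent, and the construction in Proposition 5.7 mixes $r$ with $s_3$. The resulting $v_1$ depends on all of $s_1,s_2,s_3$, so $Q$ is not paired.

The confocal map, on the other hand, gives a fully explicit identified model.

**Corollary 5.8.** Let $d\ge3$, let $f$ be given by (3), and let $q_i(t)$ be proportional to $1/\Gamma(t)$ on $I_i$. Then the model is identified.

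*Proof.* By (4), $f$ is coupled. The elements of $\mathcal A_f$ are algebraic functions. If source $i$ were exceptional, we could restrict its relation to a segment parallel to the $i$th axis. Then $\psi_i=-\Gamma'/\Gamma$ and its derivatives would be algebraically dependent over $\mathbb R(t)$. So $\Gamma$ would satisfy a nontrivial algebraic differential equation over $\mathbb R(t)$, which Hölder (1887) proved impossible. Now apply Theorem 5.6. ∎

### 5.3. Generalizations

The proofs use independence of the competing sources only through a zero restriction on third derivatives. As in the linear theory of Mesters and Zwiernik (2024), independence can therefore be relaxed. Say that a smooth positive density on a box has *pairwise interactions* if $\partial_i\partial_j\partial_k$ annihilates its logarithm for all distinct $i,j,k$. This covers all smooth pairwise Markov random fields.

**Theorem 5.9.** Let $f$ satisfy (2) and be coupled. Let $\varepsilon$ have a density $e^{\phi(s)}\prod_iq_i(s_i)$ with pairwise interactions, where $\phi$ is smooth. Enlarge $\mathcal A_f$ by $\phi$ and its derivatives, and suppose that at most one $q_i$ is exceptional for this algebra. Then the model is identified among all models that satisfy (2) and whose sources have pairwise interactions.

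*Proof.* Add $\phi$ to the right side of (6). As in Proposition 4.2, every competitor gives a weak local representation. In the proof of Theorem 5.3, adjoin $\phi$ and its derivatives to $\mathcal R$ and take $\gamma=\partial_i\phi$. The rest of that proof, and the proof of Theorem 5.6, are unchanged. ∎

## 6. Genericity of the identifying conditions

### 6.1. Generic sources

Fix $f$ and write $N=N(d)$. Let $\mathbb F_s$ be the countable field generated by the values at $s$ of the functions in $\mathcal A_f$. Evaluating Definition 5.1 at a rational point of $U$ shows that source $i$ is non-exceptional whenever
$$\psi_i(s_i),\dots,\psi_i^{(N)}(s_i)\text{ are algebraically independent over }\mathbb F_s\text{ for all }s\in B\cap\mathbb Q^d.\tag{10}$$

**Proposition 6.1.** Let $q_i$ be drawn at random so that $(\psi_i(t),\dots,\psi_i^{(N)}(t))$ has a Lebesgue density for every rational $t\in I_i$. Then source $i$ is almost surely non-exceptional. In particular, for $n\ge N+1$, this holds for almost every $\theta$ for which
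$$q_i(t)\propto\exp(\theta_1t+\dots+\theta_nt^n)$$
defines a density on $I_i$.

*Proof.* Condition (10) excludes the zero sets of countably many nonzero polynomials, and each has probability zero. In the exponential family, the map from $\theta$ to $(\psi_i(t),\dots,\psi_i^{(N)}(t))$ is linear and onto, so preimages of null sets are null. ∎

Together with Theorem 5.6, this shows that every coupled map gives an identified model for almost every choice of sources.

### 6.2. Generic mixing maps

Now let $D=d\ge3$ and $B=(0,1)^d$. Let $\mathcal F$ be the set of smooth embeddings of $\bar B$ into $\mathbb R^d$ that satisfy (2). Let $\mathcal Q$ be the set of $d$-tuples of smooth positive densities on $[0,1]$. Both are Polish spaces in the $C^\infty$ topology. Competitors still need only be smooth on an open box.

Perturbing within $\mathcal F$ takes some care, because (2) must be preserved. We use the classical transformations of Möbius and Combescure (see Darboux, 1910).

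**Lemma 6.2.** Fix $s^0\in B$ and distinct $i,j,k$. The maps $f\in\mathcal F$ with $\partial_k\log(h_i/h_j)(s^0)\ne0$ form an open dense set.

*Proof.* The set is clearly open. To prove density, take $f\in\mathcal F$ and translate so that $f(s^0)=0$. For small $b\in\mathbb R^d$, compose $f$ with the conformal map
$$x\mapsto\frac{x-\|x\|^2b}{1-2\langle b,x\rangle+\|b\|^2\|x\|^2},$$
whose scale factor is the reciprocal of the denominator. This preserves (2) and adds $2\langle b,\partial_kf(s^0)\rangle$ to $\partial_k\log h_i(s^0)$. We may therefore assume that $\partial_kh_i(s^0)\ne0$.

Put $e_l=\partial_lf/h_l$ and $\beta_{lm}=\partial_lh_m/h_l$ for $l\ne m$. Differentiating (2) gives $\langle\partial_l\partial_mf,\partial_nf\rangle=0$ for distinct $l,m,n$. Since the $e_l$ form an orthonormal basis, it follows that $\partial_me_l=\beta_{lm}e_m$ for $l\ne m$. Equality of the mixed derivatives of $e_l$ then gives
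$$\partial_n\beta_{lm}=\beta_{ln}\beta_{nm}\qquad\text{for distinct }l,m,n.\tag{11}$$
By Lemma A.1, the linear system
$$\partial_lH_m=\beta_{lm}H_l\qquad(l\ne m)\tag{12}$$
has a smooth solution on $\bar B$ with $H_i(s^0)=1$ and $H_l(s^0)=0$ for $l\ne i$.

The expression $\partial_l(H_me_m)=\beta_{lm}H_le_m+\beta_{ml}H_me_l$ is symmetric in $l$ and $m$. So there is a map $g$ with $\partial_mg=H_me_m$ for all $m$. For small $t$, the map $f+tg$ lies in $\mathcal F$ and has lengths $h_m+tH_m$. These lengths also solve (12), and therefore at $s^0$
$$\partial_k\log\frac{h_i+tH_i}{h_j+tH_j}=h_k\left(\frac{\beta_{ki}}{h_i+t}-\frac{\beta_{kj}}{h_j}\right).$$
Since $\beta_{ki}(s^0)\ne0$, this vanishes for at most one $t$. ∎

**Theorem 6.3.** Let $D=d\ge3$. The identified models form a residual subset of $\mathcal F\times\mathcal Q$. Moreover, for every fixed $q\in\mathcal Q$, the model $(f,q)$ is identified for a residual set of $f\in\mathcal F$.

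*Proof.* Applying Lemma 6.2 at all rational points shows that coupled maps are residual in $\mathcal F$.

Next fix a rational point $s$, an index $i$, and a polynomial $R$ in $N+1$ variables whose coefficients are formal polynomials over $\mathbb Q$ in the $h_j$ and their derivatives. Consider the pairs $(f,q)$ for which either all coefficients of $R$ vanish at $s$, or $R(\psi_i,\dots,\psi_i^{(N)})\ne0$ at $s$. This set is the union of a closed set and an open set, so it is a $G_\delta$. It is dense, because we can multiply $q_i$ by the exponential of a small polynomial and renormalize. Intersecting over the countably many triples $(s,i,R)$ shows that (10) holds for all $i$ on a residual set. Theorem 5.6 gives the first claim.

For the second, let $C_q:\bar B\to\bar B$ apply the distribution function of $q_i$ to coordinate $i$. Let $\mathcal I\subset\mathcal F$ be the set of maps that are identified with uniform sources. Then $(f,q)$ is identified if and only if $f\circ C_q^{-1}\in\mathcal I$. The map $(f,q)\mapsto(f\circ C_q^{-1},q)$ is a homeomorphism of $\mathcal F\times\mathcal Q$, so $\mathcal I\times\mathcal Q$ is residual. By the Kuratowski–Ulam theorem (Kechris, 1995, Section 8.K), a residual subset of a product of Polish spaces has residually many residual sections. Hence $\mathcal I$ is residual. For fixed $q$, the map $f\mapsto f\circ C_q^{-1}$ is a homeomorphism of $\mathcal F$, and the claim follows. ∎

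## 7. Conclusion

With three or more sources, an orthogonal Jacobian is enough to identify a typical nonlinear ICA model. The result has the same form as the linear one: a condition on the mixing map, and at most one exceptional source. The non-identified examples in the literature are thus atypical.

Some questions remain. Our argument gives no explicit value of $N(d)$, and it requires competitors to be smooth. Being non-exceptional is a sufficient condition, and we do not characterize the sources for which identification actually fails. Finally, Proposition 5.7 is local. When $f$ is not coupled, and in particular when $d=2$, global features of the density may or may not exclude the local alternatives.

## Appendix A. Omitted proof

The local version of the following lemma is due to Darboux (1910). We need it on the whole cube.

**Lemma A.1.** Let the $\beta_{lm}$ be smooth on $\bar B$ and satisfy (11). For any $s^0\in B$ and $H^0\in\mathbb R^d$, system (12) has a smooth solution on $\bar B$ with $H(s^0)=H^0$.

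*Proof.* Move the origin to $s^0$. For $k\ne i$, let $s^{ik}(t)$ be obtained from $s$ by replacing $s_k$ with $t$, and $s_l$ with $0$ for all $l>k$, $l\ne i$. Consider
$$H_i(s)=H_i^0+\sum_{k\ne i}\int_0^{s_k}(\beta_{ki}H_k)\big(s^{ik}(t)\big)\,dt.\tag{13}$$
On $C^m(\bar B)$ use the norm
$$\sum_{|\alpha|\le m}\tau^{|\alpha|}\max_i\sup_s e^{-\nu\|s\|_1}|\partial^\alpha H_i(s)|,\qquad 0<\tau\le1,\quad\nu>0.$$
We have $\|s^{ik}(t)\|_1\le\|s\|_1-|s_k|+|t|$. A derivative of the $k$th integral that does not involve $s_k$ remains an integral, and so gains a factor $1/\nu$. One that involves $s_k$ uses one derivative of $H$ fewer, and so gains a factor $\tau$. The integral operator therefore has norm at most $C_m(\tau+1/\nu)$, which is less than one for suitable $\tau$ and $\nu$. So (13) has a unique solution in every $C^m$, and this solution is smooth.

Put $E_{ki}=\partial_kH_i-\beta_{ki}H_k$. By (13), $E_{ki}$ vanishes on
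$$\Pi_{ik}=\{s:\ s_l=0\text{ for all }l>k,\ l\ne i\}.$$
For distinct $i,k,l$, identity (11) gives
$$\partial_lE_{ki}-\partial_kE_{li}=\beta_{li}E_{kl}-\beta_{ki}E_{lk}.$$
If $k<l$, the $k$th direction is tangent to $\Pi_{il}$, so $\partial_kE_{li}=0$ there. Integrating from $\Pi_{ik}$, one coordinate at a time, we get
$$E_{ki}(s)=\sum_{l>k,\ l\ne i}\int_0^{s_l}(\beta_{li}E_{kl}-\beta_{ki}E_{lk})\big(s^{il}(t)\big)\,dt.$$
The same estimate with $m=0$ shows that this homogeneous system has only the zero solution. Hence (12) holds. ∎
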